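\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\tat}{t\^ete-\`a-t\^ete}
\renewcommand{\hat}{\widehat}

\begin{document}
\title[Generic three dimensional modular representations]{Invariants of generic three dimensional modular representations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. We give a short proof of the theorem of Herzog and Trivedi on the ring of invariants of the generic three dimensional representation of $(\Z/p\Z)^r$. This ring is a complete intersection of embedding dimension $\lceil r/2\rceil+3$, with the SAGBI basis and the relations conjectured by Campbell, Shank and Wehlau.

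The generators come from squares of additive polynomials, and a count of points on a line shows that none is missing. The proof treats both parities of $r$ together. It also covers the case $p=3$, $r$ even, which Herzog and Trivedi excluded.
\end{abstract}
\maketitle

\section{Introduction}

Let a finite group $G$ act linearly on a polynomial ring over a field of characteristic $p$. If $p$ divides $|G|$, then invariants cannot be produced by averaging, and generators are hard to find even for $G=(\Z/p\Z)^r$. Campbell, Shank and Wehlau \cite{CSW} studied this group in dimension at most three. They found that the invariants form a polynomial ring outside one family of three dimensional representations. The members of that family are the specializations of the following \emph{generic representation}.

Let $p>2$, let $\K=\F_p(x_{1j},x_{2j}\mid 1\le j\le r)$ be a rational function field, and let $S=\K[X,Y,Z]$. The standard generators $e_1,\dots,e_r$ of $G=(\Z/p\Z)^r$ act on $S$ by
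\[
X\cdot e_j=X,\qquad Y\cdot e_j=Y+x_{1j}X,\qquad
Z\cdot e_j=Z+2x_{1j}Y+(x_{1j}^2+x_{2j})X .
\]
We write $N_G(Z)=\prod_{g\in G}Z\cdot g$. Leading monomials $LM(f)$ are taken in the graded reverse lexicographic order with $X<Y<Z$.

\begin{conj}[\cite{CSW}]
Put $s=\lceil r/2\rceil$. Then $S^G$ is a complete intersection of embedding dimension $s+3$. It has a homogeneous SAGBI basis $\{X,f_1,\dots,f_{s+1},N_G(Z)\}$ with $LM(f_i)=Y^{\deg f_i}$. The degrees, and the \tat s whose subductions are the defining relations, are as follows.
\begin{enumerate}
\item For $r=2s$, $\deg f_1=p^s$ and $\deg f_i=p^{s+i-2}+2p^{s-i+1}$ for $i\ge2$. The \tat s are
\[
(f_2^p,\,f_1^{p+2}),\qquad (f_i^p,\,f_{i-1}f_1^{(p^2-1)p^{i-3}})\quad(i\ge3).
\]
\item For $r=2s-1$, $\deg f_1=2p^{s-1}$, $\deg f_2=p^s$ and $\deg f_i=p^{s+i-3}+2p^{s-i+1}$ for $i\ge3$. The \tat s are
\[
(f_1^p,\,f_2^2),\qquad (f_3^p,\,f_1f_2^p),\qquad (f_i^p,\,f_{i-1}f_2^{(p^2-1)p^{i-4}})\quad(i\ge4).
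\]
\end{enumerate}
\end{conj}

Ranks at most $3$ are settled in \cite{CSW}, and rank $4$ by Pierron and Shank \cite{PS}. Herzog and Trivedi \cite[Theorems~5.5 and~5.6]{HT} proved the conjecture unless $p=3$ and $r$ is even, and they wrote down the relations. They obtain each new generator by subducting a \tat\ and dividing by a power of $X$, and they follow the coefficients through this process with Pl\"ucker relations, once for each parity of $r$. To conclude, they use Watanabe's gluing lemma \cite{Wa}, the criterion of Robbiano and Sweedler \cite{RS}, and two theorems of \cite{CSW}.

We prove the conjecture for all odd $p$ and all $r\ge1$ without these tools. There are two steps.

First, we write the generators down directly. After setting $X=1$, the group acts by translations in suitable coordinates, so it has many invariants which are additive polynomials. We square one of them and cancel the terms of highest degree. The leading coefficient of what remains is visibly nonzero, so no identities between minors are needed.

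Second, we restrict to the line $Z=0$. On this line there are $(p^r-1)/2$ disjoint pairs of points which no invariant separates. On the other hand, the degrees of certain monomials in our generators miss exactly $(p^r-1)/2$ natural numbers. The equality of these two counts gives a vector space basis of $S^G$, and the conjecture can be read off from that basis.

Several ingredients come from earlier work. The translation coordinates and the additive invariants are those of \cite{CSW}. Squaring an additive invariant is how $f_2$ is defined there for even $r$. The same device appears in their treatment of symmetric squares, as does the remark that an invariant divisible by $Z$ is divisible by $N_G(Z)$. The correcting monomials in Lemma~\ref{E} are essentially the $E_{1j}$ and $E_{2j}$ of \cite{HT}. The count of missing degrees is Selmer's formula \cite{Se}. Comparing it with a codimension is a classical idea for subalgebras of a polynomial ring in one variable (see, for instance, \cite{GLTU}). No result of these papers is assumed.

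Section~2 sets up the coordinates and the additive invariants. Section~3 constructs the generators, and Section~4 proves the conjecture (Theorem~\ref{main}). Section~5, which is not needed for the conjecture, recovers the explicit relations of \cite{HT} (Theorem~\ref{explicit}).

\section{Preliminaries}

A subset $\mathcal B$ of a subalgebra of $S$ is a \emph{SAGBI basis} if the leading monomial of every nonzero element of the subalgebra is a product of leading monomials of elements of $\mathcal B$. A \emph{\tat} is a pair of products of elements of $\mathcal B$ with the same leading term. To \emph{subduct} it to zero is to write the difference as a linear combination of such products with distinct, smaller leading monomials.

Put
\[
u=Y/X,\qquad w=Z/X,\qquad v=u^2-w .
\]
For $g=\sum n_je_j\in G$ let $\xi_g=\sum n_jx_{1j}$ and $\eta_g=-\sum n_jx_{2j}$. Then
\begin{equation}\label{action}
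u\cdot g=u+\xi_g,\qquad v\cdot g=v+\eta_g,\qquad
w\cdot g=w+2\xi_gu+\xi_g^2-\eta_g .
\end{equation}
We work in $R=\K[u,w]^G$. \emph{Degree} means total degree in $u$ and $w$, so $\deg v=2$. The symbol $O(d)$ stands for a polynomial of degree at most $d$.

The forms of degree $D$ in $S^G$ are the $X^Dh$ with $h\in R$ and $\deg h\le D$. We write $\hat h=X^{\deg h}h$. If $h=u^d+O(d-1)$, then $LM(\hat h)=Y^d$. For $N=\prod_{g\in G}w\cdot g$ we have $\hat N=N_G(Z)$ and $LM(\hat N)=Z^{p^r}$.

\begin{lemma}\label{additive}
Choose any $r+1$ of the polynomials $u^{p^i}$, $v^{p^i}$ $(i\ge0)$. Up to a scalar, exactly one nonzero linear combination of them is invariant. All its coefficients are nonzero.
\end{lemma}

\begin{proof}
Such a combination $P(u,v)$ is additive. By \eqref{action} it is invariant if and only if $P(x_{1j},-x_{2j})=0$ for $1\le j\le r$. These are $r$ linear equations in $r+1$ unknowns. Every maximal minor of the system is nonzero, because the $r!$ terms of its expansion are, up to sign, distinct monomials in the $x_{ij}$. Now apply Cramer's rule.
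\end{proof}

\begin{notation}\label{P}
Let $m=\lfloor r/2\rfloor$ and $n=p^s$. Thus $r=m+s$ and $s-1\le m\le s$. For $-1\le k\le m$, Lemma~\ref{additive} gives an invariant
\[
P_k=\sum_{i=0}^{r-1-k}a_{k,i}\,u^{p^i}+\sum_{i=0}^{k}b_{k,i}\,v^{p^i},
\qquad c_k:=a_{k,r-1-k}\ne0 .
\]
We normalize it by $b_{k,k}=1$ for $k\ge0$, and by $c_{-1}=1$. Its coefficients are then quotients of the above minors, up to sign. Coefficients with indices out of range are zero. Let $L_k$ be the sum of the terms of $P_k$ with $i\le k$. Since $v^{p^k}=u^{2p^k}-w^{p^k}$, we have
\begin{equation}\label{L}
L_k=u^{2p^k}+O(p^k)\qquad(k\ge0).
\end{equation}
Finally, put $A=P_{m-1}/c_{m-1}$ and $B=P_m=L_m$.
\end{notation}

\section{The generators, for $r$ odd or even}

\begin{notation}
A polynomial $h$ of degree $d$ is \emph{$i$-close} if $h=u^d+O(d-p^i)$. A product of $i$-close polynomials is $i$-close. If $h$ is $i$-close, then $h^p$ is $(i+1)$-close, and $h$ is $j$-close for all $0\le j\le i$. By \eqref{L}, $B$ is $m$-close of degree $2p^m$. Since $A=u^n+O(2n/p)$ and $2n/p\le n-n/p$, the invariant $A$ is $(s-1)$-close of degree $n$.

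Put
\[
q_k=p^{r-1-k}\quad(k<m),\qquad q_m=0,\qquad d_k=q_k+2p^k\quad(0\le k\le m).
\]
For $k<m$, the number $q_k$ is an odd multiple of $n$, and $q_k\ge p^{k+1}$. Summing geometric series gives
\begin{equation}\label{sum}
(p-1)(d_i+\dots+d_{s-1})=p^{r-i}+n-2p^i\qquad(0\le i\le m).
\end{equation}
\end{notation}

We shall construct a $k$-close invariant $h_k$ of degree $d_k$ for $k=m,m-1,\dots,0$, starting with $h_m=B$. The next lemma supplies the invariants used to cancel unwanted terms.

\begin{lemma}\label{E}
Let $i\ge0$ and $j\ge\max(i,r-i)$. If $i<m$, assume that $h_k$ has been constructed for $i\le k\le m$. Then there is an invariant
\[
E_{i,j}=u^{p^j+p^i}+O(p^j).
\]
Namely, for a suitable integer $e\ge0$,
\[
E_{i,j}=
\begin{cases}
B^{(p^j+p^i)/(2p^m)}&\text{if } i\ge m,\\[2pt]
A^e\,h_i\,(h_ih_{i+1}\cdots h_{s-1})^{(p-1)/2}&\text{if } i<m.
\end{cases}
\]
\end{lemma}

\begin{proof}
We need $E_{i,j}$ to be $i$-close of degree $p^j+p^i$. For $i\ge m$ this holds because $E_{i,j}$ is a power of $B^{p^{i-m}}$.

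For $i<m$ all the factors are $i$-close. By \eqref{sum}, the factors other than $A^e$ have total degree $p^i+D$, where $D=q_i+(pq_i+n)/2$. This $D$ is a multiple of $n$, and $D\le(p+3)q_i/2\le pq_i\le p^j$. Take $e=(p^j-D)/n$.
\end{proof}

\begin{proposition}\label{generators}
For $k=m-1,\dots,0$ put $j=r-1-k$ and
\begin{equation}\label{h}
h_k=\frac{P_k^2-c_k^2\,B^{p^{j-m}}}{2c_k}-\sum_{k<i<j}a_{k,i}\,E_{i,j}.
\end{equation}
Then $h_k$ is a $k$-close invariant of degree $d_k$.
\end{proposition}

\begin{proof}
We use descending induction on $k$. Lemma~\ref{E} applies to each term of the sum, since $i>k$ gives $j\ge r-i$. Write $q=p^j=q_k$ and
\[
P_k=c_ku^q+Q,\qquad Q=\sum_{k<i<j}a_{k,i}u^{p^i}+L_k .
\]
As $B^{p^{j-m}}=u^{2q}+O(q)$, the fraction in \eqref{h} equals $u^qQ+Q^2/(2c_k)+O(q)$. Subtracting the $E_{i,j}$ leaves
\begin{equation}\label{shape}
h_k=u^qL_k+Q^2/(2c_k)+O(q).
\end{equation}
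Since $q\ge3p^k$, we have $\deg Q^2\le\max(2q/p,\,4p^k)\le q+p^k$. Hence $h_k=u^{q+2p^k}+O(q+p^k)$ by \eqref{L}.
\end{proof}

\section{Proof of the conjecture}

In this section we use only that $A=u^n+O(n-1)$ and $h_k=u^{d_k}+O(d_k-1)$, $0\le k<s$, are invariants. A \emph{standard monomial} is a product
\[
M=A^i\,h_0^{\epsilon_0}\cdots h_{s-1}^{\epsilon_{s-1}},\qquad i\ge0,\quad 0\le\epsilon_k<p .
\]
Let $W\subseteq R$ be the linear span of the standard monomials.

\begin{proposition}\label{basis}
The products $X^l\hat M\hat N^j$, with $M$ standard and $l,j\ge0$, form a $\K$-basis of $S^G$. Their leading monomials $X^lY^{\deg M}Z^{jp^r}$ are pairwise distinct.
\end{proposition}

\begin{proof}
\emph{Step 1: the missing degrees.} We have $d_k\equiv2p^k\pmod n$, and $n=p^s$ is odd. So the $n$ sums $\sigma=\sum_{k<s}\epsilon_kd_k$ represent each residue class modulo $n$ exactly once. The standard monomials therefore have distinct degrees, which proves the second assertion and the linear independence. By \eqref{sum} with $i=0$, the number of natural numbers which are not among these degrees is
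\[
\sum_\sigma\Big\lfloor\frac{\sigma}{n}\Big\rfloor
=\frac1n\sum_\sigma\sigma-\frac{n-1}2
=\frac{p-1}2\sum_{k<s}d_k-\frac{n-1}2
=\frac{p^r-1}2 .
\]
Let $\pi:\K[u,w]\to\K[u]$ be the map which sets $w=0$. Each $M$ is $u^{\deg M}$ plus terms of lower degree. Hence $\pi$ preserves the degree of every element of $W$, and $\pi(W)$ has codimension $(p^r-1)/2$ in $\K[u]$.

\emph{Step 2: points which are not separated.} For $0\ne g\in G$ put
\[
\tau_g=(\eta_g-\xi_g^2)/(2\xi_g).
\]
These $p^r-1$ elements of $\K$ are distinct, since setting all $x_{2j}=0$ turns $\tau_g$ into $-\xi_g/2$. By \eqref{action}, at the point $(u,w)=(\tau_g,0)$ we have $u\cdot g=\tau_{-g}$ and $w\cdot g=0$. So every $f\in R$ satisfies
\[
f(\tau_g,0)=f(\tau_{-g},0).
\]
By Lagrange interpolation, the $(p^r-1)/2$ pairs $\{g,-g\}$ impose independent linear conditions on $\K[u]$. Thus $\pi(R)$ has codimension at least $(p^r-1)/2$. Since it contains $\pi(W)$, Step~1 gives $\pi(R)=\pi(W)$.

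\emph{Step 3: division by $N$.} Let $f\in R$. Choose $h\in W$ with $\pi(h)=\pi(f)$. Then $\deg h=\deg\pi(f)\le\deg f$. The invariant $f-h$ is divisible by $w$, hence by each of the pairwise non-proportional linear polynomials $w\cdot g$. So $f=h+Nf'$ with $f'\in R$ and $\deg f'\le\deg f-p^r$. By induction on the degree, $f$ is a linear combination of products $MN^j$ of degree at most $\deg f$. Homogenizing finishes the proof.
\end{proof}

It follows that $X,\hat A,\hat h_0,\dots,\hat h_{s-1},\hat N$ form a SAGBI basis of $S^G$ and generate it. Let
\[
\varphi:T=\K[t_X,t_A,t_0,\dots,t_{s-1},t_N]\longrightarrow S^G
\]
be the corresponding graded surjection. Define monomials
\[
\mu_k=t_A^{(pq_k-q_{k+1})/n}\,t_{k+1}\quad(0\le k<s-1),\qquad
\mu_{s-1}=t_A^{pd_{s-1}/n}.
\]
Each $\mu_k$ has degree $pd_k$, which is the degree of $t_k^p$.

\begin{lemma}\label{relations}
Any homogeneous elements $\rho_0,\dots,\rho_{s-1}$ of $\ker\varphi$ with $\rho_k\equiv t_k^p-\mu_k\pmod{t_X}$ generate $\ker\varphi$.
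\end{lemma}

\begin{proof}
Let $J=(\rho_0,\dots,\rho_{s-1})$. Modulo $(J,t_X)$ we may replace $t_k^p$ by $\mu_k$, for $k=0,1,\dots,s-1$ in turn. So $T/(J,t_X)$ is spanned by the monomials in which each of $t_0,\dots,t_{s-1}$ has exponent less than $p$. By induction on the degree, so is $T/J$. These monomials map to a basis of $S^G$, whence $J=\ker\varphi$.
\end{proof}

\begin{thm}\label{main}
The conjecture holds for every odd prime $p$ and every $r\ge1$. In particular $S^G$ is a complete intersection of embedding dimension $s+3$, and its algebra of leading monomials is
\[
\K[X,\,Y^{p^s},\,Y^{d_0},\dots,Y^{d_{s-1}},\,Z^{p^r}].
\]
\end{thm}

\begin{proof}
Both $\hat h_k^p$ and $\varphi(\mu_k)$ are congruent to $Y^{pd_k}$ modulo $X$, so their difference lies in $XS^G$. Expand it in the basis of Proposition~\ref{basis}. This subducts the \tat\ $(\hat h_k^p,\varphi(\mu_k))$ to zero, and gives a homogeneous relation
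\[
\rho_k=t_k^p-\mu_k-t_X\Phi_k,\qquad \Phi_k\in T .
\]
By Lemma~\ref{relations} these $s$ relations generate $\ker\varphi$. As $\dim T=s+3$ and $\dim S^G=3$, the ring $S^G$ is a complete intersection. No $\rho_k$ has a linear term, so the embedding dimension is $s+3$.

It remains to compare notation. Put $(f_1,f_2)=(\hat A,\hat h_{s-1})$ if $r$ is even, and $(f_1,f_2)=(\hat h_{s-1},\hat A)$ if $r$ is odd. For $3\le i\le s+1$ put $f_i=\hat h_{s+1-i}$. These have the conjectured degrees. The exponent of $t_A$ in $\mu_{s-1}$ is $p+2$ for even $r$, and $2$ for odd $r$. In $\mu_{s+1-i}$, $i\ge3$, it is $(p^2-1)p^{r-2s+i-3}$, except that it is $p$ when $r$ is odd and $i=3$. These give the conjectured \tat s.
\end{proof}

\section{The explicit relations}

Changing the $h_k$ by terms of lower degree makes all coefficients of the relations explicit. In this section $r\ge2$ and, as in \cite{HT}, either $p>3$ or $r$ is odd. Equivalently, $n\ge4p^{m-1}$. For $k=m-1$, formula \eqref{h} reads
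\begin{equation}\label{first}
h_{m-1}=
\begin{cases}
\frac12c_{m-1}(A^2-B)&\text{if $r$ is even},\\[2pt]
\frac12c_{m-1}(A^2-B^p)-a_{m-1,m}B^{(p+1)/2}&\text{if $r$ is odd}.
\end{cases}
\end{equation}

\begin{notation}
For $0\le k<m$ put
\begin{align*}
\alpha_k&=b_{k,k-1}^p-b_{k+1,k},&\beta_k&=c_k^p/c_{k-1}\ne0,\\
\gamma_k&=a_{k,k}^p-a_{k+1,k+1},&\delta_k&=\beta_k\,a_{k-1,k}.
\end{align*}
Keep $h_m$ and $h_{m-1}$. For $k=m-1,\dots,0$, define a new $h_{k-1}$ by
\begin{equation}\label{recursion}
\begin{split}
\beta_kh_{k-1}=h_k^p&-A^{(pq_k-q_{k+1})/n}h_{k+1}-\alpha_kA^{(p-1)q_k/n}h_k\\
&-\gamma_kE_{k+1,r-k}-\delta_kE_{k,r-k},
\end{split}
\end{equation}
where the $E_{i,j}$ are formed from the new $h_i$.
\end{notation}

\begin{thm}\label{explicit}
The invariants $X,\hat A,\hat h_{s-1},\dots,\hat h_0,\hat h_{-1}$ form a SAGBI basis of $S^G$, with $LM(\hat h_k)=Y^{d_k}$ for $k\ge0$ and $LM(\hat h_{-1})=Z^{p^r}$. Their relations are generated by the homogenizations of the following $s$ equations:
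\begin{enumerate}
\item for odd $r$, equation \eqref{first} and the equations \eqref{recursion};
\item for even $r$, the equations \eqref{recursion}, with $B$ eliminated by \eqref{first}.
\end{enumerate}
\end{thm}

\begin{proof}
The invariant $P_k^p-P_{k+1}-\alpha_kP_k$ involves only the monomials of $P_{k-1}$. By Lemma~\ref{additive} it is a multiple of $P_{k-1}$, and the coefficient of $u^{p^{r-k}}$ shows that it is $\beta_kP_{k-1}$. Truncating this identity gives
\begin{equation}\label{truncated}
L_k^p-L_{k+1}-\alpha_kL_k-\gamma_ku^{p^{k+1}}-\delta_ku^{p^k}=\beta_kL_{k-1}.
\end{equation}

We claim that
\begin{equation}\label{claim}
h_k=u^{q_k}L_k+O(q_k)\qquad(-1\le k\le m).
\end{equation}
For $k\ge0$ this implies that $h_k$ is $k$-close of degree $d_k$, so that Lemma~\ref{E} remains available. The claim is clear for $k=m$. For $k=m-1$ it follows from \eqref{shape}, where now $\deg Q^2\le n$.

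Our hypothesis also gives $A=u^n+O(n-2p^{m-1})$. Hence, if $h_i$ satisfies \eqref{claim}, then
\[
A^eh_i=u^{en+q_i}L_i+O(en+q_i),
\]
provided that $i<m$, or that $i=m$ and $e=p$. These are the cases occurring in \eqref{recursion}. So, with $q=pq_k=q_{k-1}$, the right side of \eqref{recursion} is $u^q$ times the left side of \eqref{truncated}, plus $O(q)$. This proves \eqref{claim} by descending induction.

Section~4 therefore applies to the new $h_0,\dots,h_{s-1}$. Since $L_{-1}=0$, we have $\deg h_{-1}\le p^r$. By Proposition~\ref{basis}, $h_{-1}=\lambda N+h$ with $\lambda\in\K$, $h\in W$ and $\deg h\le p^r$. Substitute this in the $s$ equations of the statement and homogenize. Modulo $t_X$ they become nonzero multiples of the binomials $t_k^p-\mu_k$. By Lemma~\ref{relations} they generate $\ker\varphi$.

Suppose that $\lambda=0$. Then these equations do not involve $t_N$, so $\hat N$ is transcendental over a subalgebra containing $X$, $\hat A$ and $\hat B$. These three elements are algebraically independent: if $u$ and $v$ have weights $1$ and $2$, the leading forms of $A$ and $B$ are $u^n$ and $v^{p^m}$. This contradicts $\dim S^G=3$. Hence $\lambda\ne0$. So $LM(\hat h_{-1})=Z^{p^r}$, and $\hat h_{-1}$ may replace $\hat N$ as a generator.
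\end{proof}

\begin{rmk}
The recursion \eqref{recursion} is that of Herzog and Trivedi, up to normalization. With $k=s-2-j\ge0$, the constants $-\gamma_k$, $-\alpha_k$, $-\delta_k$ are their $N_{1j}$, $L_{2j}$, $N_{2j}$. For even $r$, their first relation has $A^{p+1}-A^{p-1}h_{m-1}/c_{m-1}$ in place of $E_{m,m+1}$. This invariant is also of the form $u^{pn+n}+O(pn)$, so the proof applies to it without change.
\end{rmk}

\end{document}
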